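\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\cp}{\operatorname{cp}^{*}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Bh}{\widehat B}
\newcommand{\lam}{\lambda}

\begin{document}
\title{The inverse eigenvalue problem of a graph:\\ Multiplicities and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
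\maketitle

\begin{abstract}
The inverse eigenvalue problem of a graph $G$ asks which spectra belong to real symmetric matrices whose off-diagonal pattern is $G$. For trees, multiple eigenvalues are completely explained by the Parter-Wiener Theorem. We extend this theorem to all graphs, with an additive error linear in the fractional cycle packing number $\cp(G)$, which is at most $n/g$ for a graph of order $n$ and girth $g$. More generally, we prove that the eigenvalue counting function of every matrix with graph $G$ is within $250\cp(G)$ of that of its universal covering tree. No assumption is made on the degrees or on the entries, and the error is optimal up to the constant. As consequences, the formulas for the maximum multiplicity and the inertia set of a tree hold for all graphs up to $O(\cp(G))$, every eigenvalue of every matrix on a regular graph of girth $g$ has multiplicity $O(n/g)$, and maximum multiplicity is NP-hard to approximate within any constant factor.
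\end{abstract}

\section{Introduction}

The \emph{inverse eigenvalue problem of a graph (IEPG)} concerns the set $\mptn(G)$ of real symmetric matrices whose nonzero off-diagonal entries are the edges of a graph $G$. Any list of distinct numbers is the spectrum of such a matrix, so the problem is really about multiple eigenvalues. It has two sides. One must construct matrices with high multiplicities, and one must prove that higher multiplicities are impossible.

General tools exist for the first side. Barrett et al.\ \cite{BBF} used the Strong Spectral Property to pass spectra from a minor to the whole graph, and Hall \cite{Hall} recently showed that the minimum degree is always an attainable multiplicity. Much less is available for the second side. The obstructions in \cite{BBF} that apply to all matrices come mainly from two sources: zero forcing \cite{AIM}, and the Parter-Wiener Theorem for trees \cite{P,W}. The latter says, in effect, that a multiple eigenvalue of a tree has only one possible cause. There is a set $S$ of vertices whose removal leaves many branches sharing that eigenvalue, and the multiplicity is the number of these branches minus $|S|$. This principle underlies the formula of Johnson and Leal Duarte \cite{JLD} for the maximum multiplicity of a tree, and the solution of the inverse inertia problem for trees \cite{BHL}.

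The exact statement fails in the presence of cycles \cite{JLD2}. Known extensions pay for the cycles by destroying them, so that their error terms are the size of a feedback vertex set or the cyclomatic number; see \cite{HM,CGW}. For a cubic graph both quantities are linear in the order, however large the girth. A different line of work compares a graph of large girth with its universal cover. This goes back to McKay \cite{McK}, and for covers of a fixed weighted graph the convergence of normalized multiplicities is a case of L\"uck approximation \cite{Lu,Ja}. The eigenvalues of the covering tree are well understood \cite{Ao,BGM,Sp}. These limit theorems do not apply to the IEPG, where the entries are chosen after the graph and may lie on arbitrarily many scales. The closest result we know that is uniform in the entries is due to Kwan and Wigderson \cite{KW}. They used matrix scaling and fourth moments to show that a matrix with zero diagonal on a graph of order $n$ and girth at least five has at least $n/4$ nonnegative eigenvalues.

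Our main result, the Tree Comparison Theorem (Theorem \ref{main}), holds for every graph and every matrix. Let $N_A(t)$ be the number of eigenvalues of $A\in\mptn(G)$ that are at most $t$, and let $\Nt_A(t)$ be the corresponding quantity for the universal cover. Then
\[
|N_A(t)-\Nt_A(t)|\le 250\cp(G)\qquad\text{for all real }t,
\]
where $\cp(G)$ is the fractional cycle packing number. This number is zero for forests, is at most the size of any feedback vertex set, and is at most $n/g$ when the girth is $g$. We have not optimized the constant. The theorem says nothing about graphs with $\cp(G)\ge n/250$.

In Section \ref{smult} we deduce a Parter-Wiener Theorem for all graphs: the cause of multiple eigenvalues described above accounts for every multiplicity up to $500\cp(G)$. This determines the maximum multiplicity to the same accuracy, and gives explicit graphs on which the zero forcing bound is too large by a factor of order $\log n$. In Section \ref{sinertia} we treat the inverse inertia problem in the same way, and show that the constant $1/4$ of Kwan and Wigderson improves to $1/2-O(1/g)$. In Section \ref{shard} we show that maximum multiplicity cannot be approximated efficiently within any constant factor unless $\mathrm{P}=\mathrm{NP}$.

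The next section collects definitions and known results. The proof of the Tree Comparison Theorem occupies Sections \ref{snb} and \ref{sproof}, which are independent of Sections \ref{smult}--\ref{shard}. It starts from a known formula of Ihara-Bass type, which expresses $N_A-\Nt_A$ through the argument of $\det(I-B)$ for a non-backtracking matrix $B$. There are two new ingredients. The Damping Lemma (Lemma \ref{damp}) shows that the argument can be computed from principal values, one eigenvalue at a time. A square sum estimate for these eigenvalues (Lemma \ref{square}) then bounds it independently of the entries and the degrees.

\section{Terminology, notation, and background}\label{sterm}

Graphs are finite and simple, and $n$ denotes the order of $G$. We write $N(x)$ for the neighborhood of a vertex $x$, $c(G)$ for the number of components, $\alpha(G)$ for the independence number, and $\match(G)$ for the matching number. The set $\mptn(G)$ consists of the real symmetric matrices $A=[a_{xy}]$ such that, for $x\neq y$, $a_{xy}\neq0$ exactly when $xy$ is an edge. The multiplicity of $\lam$ as an eigenvalue of $A$ is $\mult_A(\lam)$. The \emph{maximum multiplicity} $\M(G)$ is the largest such multiplicity over $\mptn(G)$; it equals the maximum nullity, and $n-\M(G)$ is the minimum rank.

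For a set $S$ of vertices, $A[S]$ is the principal submatrix on $S$, and $A(S)$ is the one on its complement. Let $N_A(t)$ count the eigenvalues of $A$ in $(-\infty,t]$ with multiplicity. By interlacing,
\begin{equation}\label{interlace}
0\le N_A(t)-N_{A(S)}(t)\le |S|,\qquad \mult_A(\lam)\ge\mult_{A(S)}(\lam)-|S|.
\end{equation}

\begin{defn}
The \emph{fractional cycle packing number} $\cp(G)$ is the largest total weight that can be placed on the cycles of $G$, using nonnegative weights, so that the cycles through any one vertex have total weight at most $1$.
\end{defn}

By linear programming duality, $\cp(G)$ is the minimum of $\sum_x\ell(x)$ over functions $\ell\colon V(G)\to[0,\infty)$ whose sum on every cycle is at least $1$. Thus $\cp(G)\le n/g$ if $G$ has girth at least $g$. It does not increase on passing to a subgraph, and it is at least the size of any family of disjoint cycles.

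A walk $(x_0,\dots,x_r)$ is \emph{non-backtracking} if $x_{i+1}\ne x_{i-1}$ for $0<i<r$. The non-backtracking walks starting at $x$ are the vertices of a tree $T_x$, in which each walk is adjacent to its extensions by one step. This is the universal cover of the component of $x$, rooted at the walk $(x)$. A matrix $A\in\mptn(G)$ lifts to a bounded self-adjoint operator on $\ell^2(T_x)$: a walk ending at $y$ has diagonal entry $a_{yy}$, and the edge to its extension by $w$ has entry $a_{yw}$. Let $\mu_x$ be the spectral measure of this operator at the root, and put
\[
\mu_A=\sum_{x\in V(G)}\mu_x,\qquad \Nt_A(t)=\mu_A\big((-\infty,t]\big).
\]
The measure $\mu_A$ has mass $n$ and compact support. If $G$ is a forest, then $\Nt_A=N_A$.

\begin{defn}
Let $A\in\mptn(G)$ and $\lam\in\mathbb R$. For $S\subseteq V(G)$, let $t_\lam(S)$ be the number of components $T$ of $G-S$ such that $T$ is a tree and $\lam$ is an eigenvalue of $A[V(T)]$. Define
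\[
\Delta_A(\lam)=\max_{S}\big(t_\lam(S)-|S|\big),\qquad \Delta(G)=\max_S\big(c(G-S)-|S|\big).
\]
\end{defn}

The Parter-Wiener Theorem provides, for each multiple eigenvalue of a tree, a vertex whose deletion raises the multiplicity by one. Applying it repeatedly gives $\mult_A(\lam)=\Delta_A(\lam)$ for every forest. The corresponding statement for universal covers is due to Aomoto and to Banks, Garza-Vargas, and Mukherjee.

\begin{thm}{\rm\cite{Ao}, \cite[Theorems 3.1 and 3.3]{BGM}}\label{aomoto}
For every graph $G$, every $A\in\mptn(G)$, and every $\lam\in\mathbb R$, we have $\mu_A(\{\lam\})=\Delta_A(\lam)$.
\end{thm}

In \cite{BGM} the measure is divided by $n$, and the maximum is written in terms of the union $X$ of the trees, with $S$ the set of outside neighbors of $X$. The two forms are equivalent, and both sides are additive over components.

We also need interlacing for the cover.

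\begin{lem}\label{coverinterlace}
For $A\in\mptn(G)$, $S\subseteq V(G)$, and $t\in\mathbb R$, we have $0\le \Nt_A(t)-\Nt_{A(S)}(t)\le|S|$.
\end{lem}

\begin{proof}
Every graph has finite covers of arbitrarily large girth (see \cite[Section 2.2]{BGM}). Let $A'$ be the lift of $A$ to an $r$-fold cover, and let $S'$ be the preimage of $S$. If the girth of the cover exceeds $j$, then counting closed walks gives $\frac1r\tr (A')^j=\int t^j\,d\mu_A$. The norms of the lifts are bounded. Hence, as the girth tends to infinity, $\frac1rN_{A'}\to\Nt_A$ at every continuity point, and likewise $\frac1rN_{A'(S')}\to\Nt_{A(S)}$. Since $|S'|=r|S|$, the claim follows from \eqref{interlace} at common continuity points, and then everywhere by right continuity.
\end{proof}

\section{A Parter-Wiener Theorem for all graphs}\label{smult}

\begin{thm}[Tree Comparison Theorem]\label{main}
For every graph $G$, every $A\in\mptn(G)$, and every real $t$,
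\[
|N_A(t)-\Nt_A(t)|\le 250\cp(G).
\]
In particular, if $G$ has order $n$ and girth at least $g$, then the difference is at most $250n/g$.
\end{thm}

The proof is given in Section \ref{sproof}. Taking limits from the left shows that the same bound holds for the intervals $(-\infty,t)$.

\begin{thm}\label{PW}
For every graph $G$, every $A\in\mptn(G)$, and every real $\lam$,
\[
\Delta_A(\lam)\le\mult_A(\lam)\le\Delta_A(\lam)+500\cp(G).
\]
\end{thm}

\begin{proof}
The lower bound follows from \eqref{interlace}. By Theorem \ref{main}, the jumps of $N_A$ and $\Nt_A$ at $\lam$ differ by at most $500\cp(G)$. The first jump is $\mult_A(\lam)$, and the second is $\Delta_A(\lam)$ by Theorem \ref{aomoto}.
\end{proof}

For forests, the next result is a form of the theorem of Johnson and Leal Duarte \cite{JLD}.

\begin{cor}\label{maxmult}
For every graph $G$, $\ \Delta(G)\le\M(G)\le\Delta(G)+500\cp(G)$.
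\end{cor}

\begin{proof}
Given $S$, take any matrix in $\mptn(G)$ and shift its diagonal on each component of $G-S$ so that the corresponding block is singular. By \eqref{interlace} the nullity is then at least $c(G-S)-|S|$. The upper bound follows from Theorem \ref{PW}, because $\Delta_A(\lam)\le\Delta(G)$.
\end{proof}

\begin{cor}\label{regular}
If $G$ is $d$-regular with $d\ge2$ and has girth $g$, then $\Delta_A(\lam)=0$ for all $A\in\mptn(G)$ and all $\lam$. Hence $\M(G)\le 500n/g$.
\end{cor}

\begin{proof}
A tree component of $G-S$ with $k$ vertices sends $dk-2(k-1)\ge d$ edges to $S$. So there are at most $|S|$ such components, and Theorem \ref{PW} applies.
\end{proof}

\begin{rem}
The error terms are optimal up to the constants. The disjoint union of $k$ cycles of length $g$ has $\cp(G)=k=n/g$. Its adjacency matrix has the eigenvalue $\lam=2\cos(2\pi/g)$ with multiplicity $2k$, although $\Delta_A(\lam)=0$. The adjacency matrix of $K_{r,r}$ has nullity $2r-2$ while $\cp(K_{r,r})\le r/2$, so the constant $500$ in Theorem \ref{PW} cannot be replaced by any number less than $4$.
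\end{rem}

We now compare with zero forcing. Starting from a set of filled vertices, a filled vertex with exactly one unfilled neighbor may \emph{force} that neighbor to be filled. The least size $\Z(G)$ of a set from which all vertices can be filled is an upper bound for $\M(G)$ \cite{AIM}. The two parameters are known to differ by a linear amount on dense random graphs, by \cite{HHMS} and \cite{KKS}. On the following explicit graphs the difference is almost the whole order. The estimate for $\Z$ is the spectral argument of \cite{KKS}.

\begin{cor}
For every prime $p\equiv1\pmod 4$ there are infinitely many explicit $(p+1)$-regular graphs $G$ with
\[
\M(G)\le\frac{750\,n}{\log_pn}\qquad\text{and}\qquad \Z(G)\ge\Big(1-\frac4{\sqrt p}\Big)n-1 .
\]
\end{cor}

\begin{proof}
The non-bipartite graphs of Lubotzky, Phillips, and Sarnak \cite{LPS} have girth at least $\frac23\log_pn$, and all their adjacency eigenvalues other than $p+1$ have absolute value at most $2\sqrt p$. The first bound follows from Corollary \ref{regular}.

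Start from a minimum zero forcing set and perform $k=\lfloor (n-\Z(G))/2\rfloor$ forces, one at a time. The $k$ vertices that have forced have no edges to the unfilled vertices, of which there are at least $k$. The expander mixing lemma gives $k\le 2\sqrt p\,n/(p+1)$, and the second bound follows.
\end{proof}

\section{Inertia}\label{sinertia}

The inverse inertia problem asks for which pairs $(r,s)$ some $A\in\mptn(G)$ has exactly $r$ positive and $s$ negative eigenvalues. Barrett, Hall, and Loewy \cite{BHL} showed that a pair with $r+s\le n$ is attained whenever there is a set $S$ with
\[
r,s\ge|S|\qquad\text{and}\qquad r+s\ge n-c(G-S)+|S|,
\]
and that for forests there are no other pairs. Their condition is necessary for every graph, up to the same error as before.

\begin{thm}
Suppose $A\in\mptn(G)$ has $r$ positive and $s$ negative eigenvalues. Then there is a set $S$ of vertices with
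\[
r,s\ge|S|-500\cp(G)\qquad\text{and}\qquad r+s\ge n-c(G-S)+|S|-500\cp(G).
\]
\end{thm}

\begin{proof}
Choose $S$ attaining $\Delta_A(0)$. By Theorem \ref{PW},
\[
n-r-s\le t_0(S)-|S|+500\cp(G).
\]
This gives the second inequality, as $t_0(S)\le c(G-S)$. The matrix $A(S)$ has at least $t_0(S)$ zero eigenvalues, so interlacing gives $n-s\ge t_0(S)$ and $n-r\ge t_0(S)$. Subtracting the displayed inequality from each of these gives the first.
\end{proof}

A \emph{weighted adjacency matrix} of $G$ is a real symmetric matrix that vanishes on the diagonal and on the nonedges; it may also vanish on edges. The least number of nonnegative eigenvalues of such a matrix is the \emph{inertia bound} of $G$, a classical upper bound for $\alpha(G)$. The adjacency matrix of a maximum matching shows that the inertia bound is at most $n-\match(G)$. For graphs with few short cycles, no choice of weights does substantially better.

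\begin{thm}
Every weighted adjacency matrix of $G$ has at least $n-\match(G)-251\cp(G)$ nonnegative eigenvalues. In particular, if $G$ has girth at least $g$, then it has at least $\big(\frac12-\frac{251}g\big)n$ of them.
\end{thm}

\begin{proof}
Deleting edges increases neither $\match$ nor $\cp$, so we may assume the matrix $A$ lies in $\mptn(G)$. Each $T_x$ is bipartite and the diagonal is zero, so $\mu_A$ is symmetric about $0$. By Theorem \ref{aomoto},
\[
\mu_A\big([0,\infty)\big)=\tfrac12\big(n+\Delta_A(0)\big).
\]
By the Tutte-Berge formula there is a set $S$ such that $G-S$ has $|S|+n-2\match(G)$ components of odd order. At most $\cp(G)$ of them contain a cycle. The others are trees of odd order, on which every matrix with zero diagonal is singular. Thus $\Delta_A(0)\ge n-2\match(G)-\cp(G)$. Now apply Theorem \ref{main} to the interval $(-\infty,0)$.
\end{proof}

\section{Maximum multiplicity is hard to approximate}\label{shard}

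Corollary \ref{maxmult} converts the algebraic parameter $\M$ into a combinatorial one, and this allows hardness of approximation to be transferred. For the complexity of the exact problem, see the entry on minimum rank in \cite{SCM}. We use the following result of Alon, Feige, Wigderson, and Zuckerman \cite{AFWZ}: for every constant $C$ there is a $d$ such that it is NP-hard to approximate $\alpha(F)$ within a factor $C$ on graphs $F$ of maximum degree at most $d$.

\begin{thm}
For every constant $C$, it is NP-hard to approximate $\M(G)$ within a factor $C$.
\end{thm}

\begin{proof}
Fix $d$, and set $\varepsilon=1/(d+1)$ and $g=500(d+1)$. We first need a fixed gadget. This is a graph $H$ of some order $h$ and girth at least $g$, with edges colored by $2d$ colors, such that any two sets of at least $\varepsilon h$ vertices are joined by an edge of each color.

It exists by the deletion method of Erd\H{o}s \cite{Er}. For large $h$, independently make each pair an edge of any given color with probability $h^{-1+1/g}$. The expected number of cycles shorter than $g$ is $O(h^{1-1/g})$. Two disjoint sets of size $\lfloor\varepsilon h/2\rfloor$ are joined by $\Theta(h^{1+1/g})$ edges of each color in expectation. By the Chernoff bound and a union bound over at most $4^h$ pairs of sets, with high probability all these numbers exceed $h$. Deleting one edge from each short cycle gives $H$.

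Let $F$ have $k$ vertices and maximum degree at most $d$, so that $\alpha(F)\ge\varepsilon k$. Color its edges properly with $2d$ colors. Define $F'$ on $V(F)\times V(H)$ by joining $(x,a)$ to $(y,b)$ when $xy$ and $ab$ are edges of the same color. Since the coloring of $F$ is proper, the projection from $F'$ to $H$ is injective on neighborhoods. It therefore maps cycles to closed non-backtracking walks, and $F'$ has girth at least $g$.

An independent set of $F$ lifts to one of $F'$. Conversely, given an independent set of $F'$, the vertices $x$ over which it has at least $\varepsilon h$ elements are independent in $F$. Hence
\[
h\,\alpha(F)\le\alpha(F')\le h\,\alpha(F)+\varepsilon hk\le2h\,\alpha(F).
\]

Let $G$ be obtained by attaching a new pendent vertex to each vertex of $F'$. We claim that $\Delta(G)=\alpha(F')$. For any $S$, at most $\alpha(F')$ components of $G-S$ meet $V(F')$, and every other component is a new vertex whose neighbor lies in $S$. So $c(G-S)-|S|\le\alpha(F')$. Equality holds when $S$ is the complement in $V(F')$ of a maximum independent set.

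Also $500\cp(G)=500\cp(F')\le 500hk/g=\varepsilon hk\le h\,\alpha(F)$. Corollary \ref{maxmult} now gives
\[
h\,\alpha(F)\le\M(G)\le3h\,\alpha(F).
\]
The graph $G$ can be built in polynomial time, so an approximation of $\M(G)$ within a factor $C$ gives one of $\alpha(F)$ within a factor $3C$. Choose $d$ so that the latter is NP-hard.
\end{proof}

\section{The non-backtracking matrix}\label{snb}

Throughout this section and the next, $A\in\mptn(G)$ has eigenvalues $\lam_1,\dots,\lam_n$, and $z$ is a complex number with $\im z>0$. An \emph{arc} is an ordered pair $xy$ of adjacent vertices. We write $\Log$ and $\Arg$ for principal values.

\subsection{Resolvents on the covering tree}

Let $m_x=\int (t-z)^{-1}d\mu_x(t)$; this is the diagonal entry at the root of the resolvent on $T_x$. For an arc $xy$, let $m_{xy}$ be the analogous entry for the subtree of $T_x$ formed by the walks that begin with $(x,y)$, rooted at $(x,y)$. These functions are holomorphic in $z$, have positive imaginary part, and are bounded by $1/\im z$. The Schur complement at the root gives
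\begin{equation}\label{rec}
\frac1{m_x}=a_{xx}-z-\sum_{y\in N(x)}a_{xy}^2m_{xy},\qquad
\frac1{m_{xy}}=a_{yy}-z-\sum_{w\in N(y)\setminus\{x\}}a_{yw}^2m_{yw}.
\end{equation}
Put $\zeta_{xy}=-a_{xy}m_{xy}$ and $\xi_{xy}=\zeta_{xy}\zeta_{yx}$. By \eqref{rec},
\begin{equation}\label{edge}
\frac1{m_x}=\frac1{m_{yx}}-a_{xy}^2m_{xy},\qquad m_x(1-\xi_{xy})=m_{yx}.
\end{equation}
In particular $\xi_{xy}\neq1$. Define positive numbers
\[
\tau_x=\im\Big(\frac{-1}{m_x}\Big)=\frac{\im m_x}{|m_x|^2},\qquad p_{xy}=\frac{a_{xy}^2\im m_{xy}}{\tau_x}.
\]
The imaginary parts of \eqref{rec} and \eqref{edge} read
\begin{equation}\label{flux}
\sum_{y\in N(x)}p_{xy}=1-\frac{\im z}{\tau_x}<1,\qquad
\im\Big(\frac{-1}{m_{xy}}\Big)=\frac{\im m_{xy}}{|m_{xy}|^2}=\tau_y(1-p_{yx}).
\end{equation}

\begin{defn}
The \emph{non-backtracking matrix} $B=B(z)$ has rows and columns indexed by arcs, and acts by
\[
(Bv)_{xy}=\zeta_{xy}\sum_{w\in N(y)\setminus\{x\}}v_{yw}.
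\]
\end{defn}

The next two lemmas are essentially known, and we include their short proofs. The first combines a weighted form of the Ihara-Bass formula \cite{Bass,WF,An} with the product formula of \cite{BBGSS}. The second is the current conservation identity used, for example, in \cite{AS}.

\begin{lem}\label{ihara}
We have $\det(I-B(z))=e^{\Lambda(z)}$, where
\[
\Lambda(z)=\sum_{j=1}^n\Log(\lam_j-z)-\int\Log(t-z)\,d\mu_A(t).
\]
\end{lem}

\begin{proof}
For a vector $v$ on arcs and a vector $\psi$ on vertices, define
\[
(Jv)_{xy}=\zeta_{xy}v_{yx},\qquad (Ev)_x=\sum_{y\in N(x)}v_{xy},\qquad (H\psi)_{xy}=\zeta_{xy}\psi_y .
\]
Then $I-B=(I+J)-HE$. The matrix $I+J$ has one $2\times2$ block for each edge, with determinant $1-\xi_{xy}$. By \eqref{edge},
\[
\big((I+J)^{-1}H\psi\big)_{xy}=\frac{\zeta_{xy}\psi_y-\xi_{xy}\psi_x}{1-\xi_{xy}}=-a_{xy}m_y\psi_y-a_{xy}^2m_{xy}m_x\psi_x .
\]
With \eqref{rec} this gives $I-E(I+J)^{-1}H=(A-zI)\operatorname{diag}(m_x)$. Therefore
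\[
\det(I-B)=\det(A-zI)\prod_{x}m_x\prod_{\{x,y\}\in E(G)}(1-\xi_{xy}).
\]
Differentiating in $z$, and using \eqref{rec} and \eqref{edge} again, we find
\[
\frac{m_x'}{m_x}=m_x\Big(1+\sum_{y\in N(x)}a_{xy}^2m_{xy}'\Big),\qquad
\frac{(1-\xi_{xy})'}{1-\xi_{xy}}=-a_{xy}^2\big(m_xm_{xy}'+m_ym_{yx}'\big).
\]
So the logarithmic derivative of $\det(I-B)$ is $\sum_xm_x-\sum_j(\lam_j-z)^{-1}=\Lambda'(z)$. As $z\to\infty$ along the imaginary axis, $B\to O$ and $\Lambda\to0$. The result follows.
\end{proof}

\begin{lem}\label{normalize}
The matrix $B$ is diagonally similar to the matrix whose entry in row $xy$ and column $yw$, for $w\in N(y)\setminus\{x\}$, is
\[
\beta_{xyw}=\omega_{xy}\sqrt{\frac{p_{yw}}{1-p_{yx}}},\qquad |\omega_{xy}|=1,
\]
and whose other entries are zero. Moreover $\sum_w|\beta_{xyw}|^2\le1$.
\end{lem}

\begin{proof}
Let $\rho_{xy}=|a_{xy}|\sqrt{\im m_{xy}}=\sqrt{\tau_xp_{xy}}$ and $\beta_{xyw}=\zeta_{xy}\rho_{yw}/\rho_{xy}$. By \eqref{flux} we have $|\zeta_{xy}|/\rho_{xy}=(\tau_y(1-p_{yx}))^{-1/2}$, which gives the stated form. The inequality also follows from \eqref{flux}.
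\end{proof}

\subsection{The Damping Lemma}

The matrix $B$ need not be a contraction, and it can have eigenvalues of large modulus. The next lemma will show that it has none on the ray $[1,\infty)$.

\begin{lem}[Damping Lemma]\label{damp}
Let $U$ be a diagonal matrix indexed by arcs, with entries $u_{xy}=u_{yx}\in[0,1]$. Then $I-UB$ is nonsingular.
\end{lem}

\begin{proof}
For an edge $\{x,y\}$ and $u\in[0,1]$, let
\[
C(u)=\begin{pmatrix}m_x&u\,m_x\zeta_{xy}\\ u\,m_y\zeta_{yx}&m_y\end{pmatrix}.
\qquad\text{By \eqref{edge},}\quad
C(1)^{-1}=\begin{pmatrix}1/m_{yx}&a_{xy}\\ a_{xy}&1/m_{xy}\end{pmatrix}.
\]
We claim that for $h\in\mathbb C^2$ and $(\psi_x,\psi_y)^\top=C(u)h$,
\begin{equation}\label{convex}
\im\big(h^*C(u)h\big)\ge\tau_x(1-p_{xy})|\psi_x|^2+\tau_y(1-p_{yx})|\psi_y|^2.
\end{equation}
For $u=1$, substitute $h=C(1)^{-1}(\psi_x,\psi_y)^\top$. Since $a_{xy}$ is real, \eqref{flux} gives equality. For $u=0$, the left side is $\tau_x|\psi_x|^2+\tau_y|\psi_y|^2$, so the inequality holds. For fixed $h$, the left side is affine in $u$ and the right side is convex in $u$. This proves \eqref{convex}. If $h\neq0$, then the left side is positive at $u=0$ and at $u=1$, and hence throughout $[0,1]$. So $C(u)$ is nonsingular.

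Now suppose $v=UBv$. Define
\[
s_x=\sum_{y\in N(x)}v_{xy},\qquad h_{xy}=s_x-v_{xy},\qquad \psi_x=m_xs_x.
\]
The equation $v=UBv$ says $v_{xy}=u_{xy}\zeta_{xy}h_{yx}$, so $s_x=h_{xy}+u_{xy}\zeta_{xy}h_{yx}$. Thus on every edge
\[
(\psi_x,\psi_y)^\top=C(u_{xy})\,(h_{xy},h_{yx})^\top.
\]
Add \eqref{convex} over all edges. Since $\sum_{y}h_{xy}=(\deg x-1)s_x$, the left sides add up to
\[
\sum_x(\deg x-1)\im(\overline{s_x}\,\psi_x)=\sum_x(\deg x-1)\,\tau_x|\psi_x|^2 .
\]
By \eqref{flux}, the right sides add up to $\sum_x\big((\deg x-1)\tau_x+\im z\big)|\psi_x|^2$. Hence $\psi=0$, and so $s=0$. Since each $C(u_{xy})$ is nonsingular, $h=0$ as well. Therefore $v=0$.
\end{proof}

\section{Proof of the Tree Comparison Theorem}\label{sproof}

By Lemma \ref{ihara}, our task is to bound the argument of $\det(I-B)$. We first enlarge $B$ so that a walk spends time at each vertex, with every cycle taking a long time. Fix a positive integer $L$ and integers $k_x$, for $x\in V(G)$, such that
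\begin{equation}\label{delays}
1\le k_x\le L\ \text{ for every vertex }x,\qquad \sum_{x\in V(C)}k_x\ge6L\ \text{ for every cycle }C.
\end{equation}
Put $K=\sum_xk_x$. Let $\Bh=\Bh(z)$ be indexed by the pairs $(xy,j)$, where $xy$ is an arc and $0\le j<k_x$, and act by
\[
(\Bh v)_{xy,j}=v_{xy,j+1}\quad(j<k_x-1),\qquad
(\Bh v)_{xy,k_x-1}=\zeta_{xy}\sum_{w\in N(y)\setminus\{x\}}v_{yw,0}.
\]
Let $\theta_1,\theta_2,\dots$ be its eigenvalues, listed with algebraic multiplicity.

\subsection{Eigenvalues of the enlarged matrix}

\begin{lem}\label{branch}
No $\theta_i$ lies in $[1,\infty)$, and $\Lambda(z)=\sum_i\Log(1-\theta_i)$. Moreover, $\sum_i\theta_i^{\,j}=0$ for $1\le j<6L$.
\end{lem}

\begin{proof}
Eliminating the coordinates with $j\ge1$ gives $\det(I-u\Bh)=\det(I-D_uB)$, where $D_u$ is diagonal with entry $u^{k_x}$ at the arc $xy$. For $0<u\le1$, the matrix $D_uB$ is similar to $D_u^{1/2}BD_u^{1/2}=UB$, where $u_{xy}=u^{(k_x+k_y)/2}$. By the Damping Lemma, $1/u$ is not an eigenvalue of $\Bh$.

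It follows that $\sum_i\Log(1-\theta_i)$ is a continuous function of $z$ in the upper half plane. Its exponential is $\det(I-\Bh)=\det(I-B)=e^{\Lambda(z)}$. As $z\to\infty$ along the imaginary axis, $\Bh$ tends to a nilpotent matrix, so this function tends to $0$, as does $\Lambda$. Hence the two are equal.

A nonzero term of $\tr\Bh^j$ comes from a closed non-backtracking walk in $G$ along which the numbers $k_x$ add up to $j$. Such a walk contains a cycle, so $j\ge6L$ by \eqref{delays}.
\end{proof}

The order of $\Bh$ depends on the number of edges of $G$. The point of the next estimate is that the bound does not.

\begin{lem}\label{square}
For every complex polynomial of the form $f(w)=\sum_{t=L}^{2L-1}f_tw^t$,
\[
\sum_i|f(\theta_i)|^2\le12K\sum_t|f_t|^2.
\]
\end{lem}

\begin{proof}
Apply the similarity of Lemma \ref{normalize} at every level $j$. We may then assume that the entry of $\Bh$ in row $(xy,k_x-1)$ and column $(yw,0)$ is $\beta_{xyw}$. We work with row vectors, and write $e_{xy,j}$ for the standard ones. A \emph{site} is a pair $(y,j)$ with $0\le j<k_y$; there are $K$ sites. For a site $(y,j)$ and a neighbor $x$ of $y$, put
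\[
\varphi_{y,j}=\sum_{w\in N(y)}\sqrt{p_{yw}}\;e_{yw,j},\qquad
b_{xy,j}=\sum_{w\in N(y)\setminus\{x\}}\beta_{xyw}\,e_{yw,j}.
\]
By the definition of $\Bh$,
\begin{equation}\label{step}
e_{xy,k_x-1}\Bh=b_{xy,0},\qquad b_{xy,j}\Bh=b_{xy,j+1}\ \ (j<k_y-1),\qquad
b_{xy,k_y-1}\Bh=\sum_{w}\beta_{xyw}\,b_{yw,0}.
\end{equation}

\emph{Step 1: a weighted spanning family.} Form an indexed family $\mathcal R$ of row vectors $r$, with weights $\sigma(r)>0$, by taking at each site $(y,j)$:
\begin{itemize}
\item the vectors $e_{yw,j}$ for $w\in N(y)$, with weights $p_{yw}$;
\item the vector $\varphi_{y,j}$, with weight $1$;
\item the vector $b_{xy,j}$, with weight $1$, if $y$ has a neighbor $x$ with $p_{yx}>\frac12$.
\end{itemize}
By \eqref{flux} there is at most one such neighbor, and the total weight of $\mathcal R$ is at most $3K$. Define the \emph{cost} of a linear combination $\sum_rc_rr$ to be $\sum_r|c_r|^2/\sigma(r)$.

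Every $b_{xy,j}$ is a combination of cost at most $4$ of members of $\mathcal R$ at the site $(y,j)$. This is clear if $p_{yx}>\frac12$. Otherwise
\[
b_{xy,j}=\frac{\omega_{xy}}{\sqrt{1-p_{yx}}}\big(\varphi_{y,j}-\sqrt{p_{yx}}\;e_{yx,j}\big),
\]
which has cost $2/(1-p_{yx})\le4$.

\emph{Step 2: expansion over walks.} Fix $r\in\mathcal R$, at the site $(x_0,i)$. It has the form $\sum_yc_ye_{x_0y,i}$ with $\sum_y|c_y|^2\le1$. For a non-backtracking walk $W=(x_0,\dots,x_s)$ with $s\ge1$, put
\[
c(W)=c_{x_1}\prod_{a=1}^{s-1}\beta_{x_{a-1}x_ax_{a+1}} .
\]
At time $t=k_{x_0}-i$ we have $r\Bh^t=\sum_yc_yb_{x_0y,0}$. By \eqref{step} and induction, for every $t\ge k_{x_0}-i$,
\begin{equation}\label{expand}
r\Bh^t=\sum_{(W,j)}c(W)\,b_{x_{s-1}x_s,\,j},\qquad \sum_{(W,j)}|c(W)|^2\le1 .
\end{equation}
Here the sums run over the pairs with $0\le j<k_{x_s}$ and
\[
(k_{x_0}-i)+k_{x_1}+\dots+k_{x_{s-1}}+j=t.
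\]
The inequality in \eqref{expand} is preserved at each step because $\sum_w|\beta_{xyw}|^2\le1$. Since $k_{x_0}\le L$, the expansion applies for $L\le t\le 2L-1$.

We claim that all terms of \eqref{expand}, for all $t$ in this range, lie at different sites $(x_s,j)$. The pair $(W,j)$ determines $t$, so otherwise two different walks from $x_0$ would end at the same vertex. In a forest a non-backtracking walk is determined by its ends, so the union of these two walks would contain a cycle. The interior vertices of each walk have $\sum k_x\le2L-2$, and each of the two ends has $k_x\le L$. The cycle would therefore have $\sum k_x<6L$, contrary to \eqref{delays}. This proves the claim.

Costs at different sites add. By Step 1, we can thus write
\[
r\,f(\Bh)=\sum_{r'\in\mathcal R}c_{rr'}\,r'\qquad\text{with}\qquad \sum_{r'}\frac{|c_{rr'}|^2}{\sigma(r')}\le4\sum_t|f_t|^2 .
\]

\emph{Step 3: Schur's inequality.} Let $R$ be the matrix with rows $\sqrt{\sigma(r)}\,r$, and let $Y$ be the square matrix with entries $c_{rr'}\sqrt{\sigma(r)/\sigma(r')}$. Then $YR=Rf(\Bh)$. The matrix $R$ has full column rank, because $\mathcal R$ contains all standard vectors. So $f(\Bh)$ is similar to the restriction of $Y$ to an invariant subspace, and the numbers $f(\theta_i)$ are among the eigenvalues of $Y$, with multiplicity. By Schur's inequality,
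\[
\sum_i|f(\theta_i)|^2\le\sum_{r,r'}|Y_{rr'}|^2\le 3K\cdot4\sum_t|f_t|^2.\qedhere
\]
\end{proof}

\subsection{Bounding the argument}

The next lemma is an inequality in the spirit of Erd\H{o}s and Tur\'an \cite{ET}: vanishing power sums force the arguments to cancel.

\begin{lem}\label{argument}
For every $z$ with $\im z>0$, we have $|\im\Lambda(z)|\le(24\pi+54)K/L$.
\end{lem}

\begin{proof}
Let $Q(w)=\frac1L\sum_{t=L}^{2L-1}w^t$, so that $Q(1)=1$. We first check that for all complex $w$,
\begin{equation}\label{scalar}
|w|\,\big|\im\big(Q(w)^2\big)\big|\le9L\,|1-w|\,|Q(w)|^2 .
\end{equation}
If $|1-w|\ge\frac1{8L}$, then $|w|\le1+|1-w|\le9L|1-w|$, and \eqref{scalar} follows. On the disk $|1-w|<\frac1{8L}$ we have $|Q'|\le\frac{3L}2e^{1/4}<2L$. So $|Q(w)-1|\le2L|1-w|\le\frac14$ there, and $|Q(w)|\ge\frac34$. Hence
\[
\big|\im\big(Q(w)^2\big)\big|\le2\,|Q(w)|\,|Q(w)-1|\le\tfrac{16}3L\,|1-w|\,|Q(w)|^2 .
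\]
Since $|w|\le\frac98$ on this disk, \eqref{scalar} holds there too.

Because $Q(1)=1$, there is a polynomial $P$ with $P(0)=0$ and $P'(w)=(1-Q(w)^2)/(1-w)$. Its degree is less than $6L$, so $\sum_iP(\theta_i)=0$ by Lemma \ref{branch}. For $\theta\notin[1,\infty)$, integration along the segment from $0$ to $\theta$ gives
\[
\Log(1-\theta)+P(\theta)=-\int_0^1Q(u\theta)^2\,\frac{\theta}{1-u\theta}\,du .
\]
The imaginary part of the integrand is
\[
\re\big(Q(u\theta)^2\big)\,\im\frac\theta{1-u\theta}+\im\big(Q(u\theta)^2\big)\,\re\frac\theta{1-u\theta}.
\]
The function $\im\frac{\theta}{1-u\theta}=\frac{\im\theta}{|1-u\theta|^2}$ has constant sign, and its integral $-\Arg(1-\theta)$ has absolute value less than $\pi$. By \eqref{scalar} with $w=u\theta$, the second term has absolute value at most $9L|Q(u\theta)|^2/u$. Summing over the eigenvalues and using Lemma \ref{branch}, we obtain
\begin{equation}\label{two}
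|\im\Lambda(z)|\le\pi\sum_i\max_{0\le u\le1}|Q(u\theta_i)|^2+9L\int_0^1\sum_i|Q(u\theta_i)|^2\,\frac{du}u .
\end{equation}

Apply Lemma \ref{square} to the polynomials $w\mapsto Q(uw)$ and $w\mapsto wQ'(uw)$. For $0<u\le1$ this gives
\[
\sum_i|Q(u\theta_i)|^2\le\frac{12K}L\,u^{2L},\qquad \sum_i|\theta_iQ'(u\theta_i)|^2\le48KL\,u^{2L-2}.
\]
The last term of \eqref{two} is therefore at most $54K/L$. Since $Q(0)=0$, the Cauchy-Schwarz inequality gives
\[
\sum_i\max_{0\le u\le1}|Q(u\theta_i)|^2\le2\int_0^1\sum_i|Q(u\theta_i)|\,|\theta_iQ'(u\theta_i)|\,du\le2\int_0^124K\,u^{2L-1}du=\frac{24K}L .
\]
Substituting in \eqref{two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\ell\colon V(G)\to[0,\infty)$ with sum at least $1$ on every cycle and with $\sum_x\ell(x)=\cp(G)$.

Suppose first that $\ell(x)\le\frac16$ for every $x$. For any $L$, the integers $k_x=\max\{1,\lceil6L\,\ell(x)\rceil\}$ satisfy \eqref{delays}, and $K\le6L\sum_x\ell(x)+n$. Applying Lemma \ref{argument} and letting $L\to\infty$ gives
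\[
\frac1\pi|\im\Lambda(z)|\le6\Big(24+\frac{54}\pi\Big)\sum_x\ell(x)\le250\sum_x\ell(x).
\]
If $t$ is neither an eigenvalue of $A$ nor an atom of $\mu_A$, then by dominated convergence
\[
\lim_{\eta\downarrow0}\ \im\Lambda(t+i\eta)=-\pi\big(N_A(t)-\Nt_A(t)\big).
\]
So $|N_A(t)-\Nt_A(t)|\le250\sum_x\ell(x)$ outside a countable set, and hence everywhere by right continuity. This argument did not use the minimality of $\ell$.

In general, let $S=\{x:\ell(x)>\frac16\}$, and apply the case just proved to $A(S)$ and the restriction of $\ell$ to $G-S$. By \eqref{interlace} and Lemma \ref{coverinterlace}, both $N_A-N_{A(S)}$ and $\Nt_A-\Nt_{A(S)}$ take values in $[0,|S|]$. Since $|S|\le6\sum_{x\in S}\ell(x)$, we conclude that
\[
|N_A(t)-\Nt_A(t)|\le|S|+250\sum_{x\notin S}\ell(x)\le250\cp(G).\qedhere
\]
\end{proof}

\end{document}
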